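\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[unicode]{hyperref}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\RA}{\mathrm{RA}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Exceptional zeros and symmetric powers]{Exceptional zeros of Rankin--Selberg $L$-functions of symmetric powers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field, and let $\pi,\pi'$ be the automorphic representations of two non-CM Hilbert newforms. Thorner proved that for ray class characters $\chi$, the function $L(s,\Sym^m(\pi)\times(\Sym^n(\pi')\otimes\chi))$ has no exceptional zero, apart from that of a possible abelian factor. We give a short proof based on the tensor product of a sum of three terms with its dual. The proof applies to every idele class character, and it gives at every level the dependence on $m$ and $n$ previously obtained for squarefree level. We also correct the dependence on $[F:\mathbb{Q}]$ in the squarefree case.
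\end{abstract}

\maketitle

\section{Introduction and statement of the main results}
\label{sec:intro}

Let $F$ be a number field of degree $d$. We write $\fF_n$ for the set of unitary cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$. A member $\pi$ of $\fF_n$ has a central character $\omega_\pi$, a contragredient $\widetilde{\pi}$, and an analytic conductor $C(\pi)$ (see \eqref{eqn:defs}). The method of de la Vall\'ee Poussin gives $L(s,\pi)$ a zero-free region of logarithmic width, but for self-dual $\pi$ it leaves room for one real zero near $s=1$, the \emph{exceptional} or \emph{Landau--Siegel} zero. Hoffstein and Ramakrishnan \cite{HR} showed that the modularity of Rankin--Selberg $L$-functions would rule out this zero for $n\geq 2$. Such modularity is known in few cases.

From now on, $F$ is totally real. Let $\RA_F$ be the set of non-dihedral $\pi\in\fF_2$ that are regular algebraic up to a power of the idelic norm $|\cdot|$. These come from non-CM Hilbert newforms whose weights are at least $2$ and have the same parity. By the work of Newton and Thorne \cite{NT}, all of their symmetric powers are cuspidal automorphic. We write $\pi\sim\pi'$ when $\pi'$ is a twist of $\pi$ by a member of $\fF_1$.

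Thorner \cite[Theorem 1.1]{Thorner} eliminated exceptional zeros for the Rankin--Selberg products of these symmetric powers, without knowing that the products are modular. We give a short proof of his theorem, in the following form.

\begin{theorem}
\label{thm:main}
Let $F$ be totally real of degree $d$, let $\pi,\pi'\in\RA_F$, and let $\chi\in\fF_1$. For integers $m,n\geq 0$, not both zero, put
\[
M=\max\{m,n\},\qquad Q=M^dC(\pi)C(\pi')C(\chi).
\]
Let $\mathcal{L}(s)$ be $L(s,\Sym^m(\pi)\times(\Sym^n(\pi')\otimes\chi))$, divided by $L(s,\chi\omega_\pi^m\psi^m)$ in the case that $m=n$ and $\pi'=\pi\otimes\psi$ with $\psi\in\fF_1$. Then
\[
\mathcal{L}(\sigma)\neq 0,\qquad \sigma\geq 1-\frac{c_1}{M^2\log Q},
\]
where $c_1>0$ is absolute and effectively computable.
\end{theorem}

\begin{remark}
In \cite{Thorner}, $\chi$ must be a ray class character times $|\cdot|^{it}$, and $\log Q$ is replaced by
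\[
M^Y\log(MC(\pi)C(\pi'))+\log C(\chi).
\]
Here $Y=0$ if each of $\pi,\pi'$ has squarefree conductor or comes from an elliptic curve over $\mathbb{Q}$, and $Y=2$ otherwise. Since $d\leq\log C(\pi)$, Theorem \ref{thm:main} contains and improves the case $Y=2$.

For $Y=0$, the two regions coincide over $\mathbb{Q}$. Over other fields, we have $M^d$ inside the logarithm where \cite{Thorner} has $M$. This exponent is a correction. The conductor bound used in \cite{Thorner} is not uniform in $F$ without it (see the remark after Lemma \ref{lem:conductor}), and once it is restored, the argument there gives our region. Thus we obtain the case $Y=0$ as printed with the constant $c_1/d$. We do not prove that printed form with a constant independent of $d$.
\end{remark}

Since $C(\chi|\cdot|^{it})\leq C(\chi)(1+|t|)^d$, twisting gives a zero-free region at every height.

\begin{corollary}
In the notation of Theorem \ref{thm:main}, for all $t\in\mathbb{R}$ we have
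\[
\mathcal{L}(\sigma+it)\neq 0,\qquad \sigma\geq 1-\frac{c_1}{M^2\log(Q(1+|t|)^d)}.
\]
\end{corollary}

The idea is as follows. Put $A=\Sym^m(\pi)$ and $B=\Sym^n(\pi')\otimes\chi$, and suppose that $m,n\geq 1$ and $\pi\not\sim\pi'$. The $L$-function of $A\oplus\widetilde{B}$ times its dual has a double pole at $s=1$, and it vanishes twice at a real zero of $L(s,A\times B)$. This just fails to give a contradiction. So we first tensor $A\oplus\widetilde{B}$ with $\pi$, which splits the first summand in two and leaves the second whole. There are then three poles against four zeros.

Three parts of the proof in \cite{Thorner} become unnecessary.
\begin{enumerate}
\item The auxiliary series is not expanded into its factors, and its coefficients are not computed. They are squares by definition.
\item The poles are located without $\ell$-adic representations, the Chebotarev density theorem, or Rajan's theorem. We compare adjoint lifts instead (Lemma \ref{lem:entire}).
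\item One estimate (Lemma \ref{lem:conductor}) replaces the separate conductor bounds for squarefree level, elliptic curves, general level, and Rankin--Selberg products.
\end{enumerate}
No result of \cite{Thorner} is used. The ideas that we take from it and from other work are described in Section \ref{subsec:earlier}.

\section{Analytic properties of $L$-functions}
\label{sec:properties}

Let $D_F$ be the absolute discriminant of $F$, and let $q_v$ be the size of the residue field at a place $v\nmid\infty$. All implied constants are absolute and effectively computable.

\subsection{Local factors}

Let $W_v$ be the Weil group of $F_v$ if $v\mid\infty$, and its product with $\mathrm{SU}(2)$ if $v\nmid\infty$. A \emph{system} is a family $X=(X_v)_v$ of continuous unitary representations of the groups $W_v$, all of the same finite dimension $\dim X$, and almost all unramified (that is, trivial on inertia and on $\mathrm{SU}(2)$). Direct sums, tensor products, symmetric powers, and duals $\widetilde{X}$ are formed place by place. The trivial system is $\one$. We recall the definitions of the local factors and conductors \cite{Tate,Ulmer}.

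If $v\nmid\infty$, then
\begin{equation}
\label{eqn:finite}
L(s,X_v)=\prod_{j=1}^{\dim X}(1-\alpha_{j,X}(v)q_v^{-s})^{-1},\qquad |\alpha_{j,X}(v)|\leq 1.
\end{equation}
Let $e(X_v)$ be the number of $j$ with $\alpha_{j,X}(v)=0$. It vanishes exactly when $X_v$ is unramified, and then the $\alpha_{j,X}(v)$ are the eigenvalues of Frobenius. In terms of the upper ramification groups $I_v^u$, the conductor is
\begin{equation}
\label{eqn:artin}
N_X=\prod_{v\nmid\infty}q_v^{f(X_v)},\qquad f(X_v)=e(X_v)+\int_0^\infty\codim X_v^{I_v^u}\,du.
\end{equation}

If $v\mid\infty$, then the restriction of $X_v$ to $\mathbb{C}^\times$ is a sum of characters $re^{i\theta}\mapsto e^{i\kappa_j\theta}r^{2it_j}$ with $\kappa_j\in\mathbb{Z}$ and $t_j\in\mathbb{R}$. We call the numbers $\kappa_j/2+it_j$ the \emph{exponents} of $X_v$. They add under tensor products and change sign under duals. With $\Gamma_{\mathbb{R}}(s)=\pi^{-s/2}\Gamma(s/2)$, we have
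\begin{equation}
\label{eqn:infinite}
L(s,X_v)=\prod_{j=1}^{\dim X}\Gamma_{\mathbb{R}}(s+\mu_{j,X}(v)),\qquad \mu_{j,X}(v)-\Big(\frac{|\kappa_j|}{2}+it_j\Big)\in\{0,1\}.
\end{equation}

Define $L(s,X)=\prod_{v\nmid\infty}L(s,X_v)$ and
\begin{equation}
\label{eqn:defs}
\begin{aligned}
\Lambda(s,X)&=(D_F^{\dim X}N_X)^{s/2}L(s,X)\prod_{v\mid\infty}L(s,X_v),\\
C(X)&=D_F^{\dim X}N_X\prod_{v\mid\infty}\prod_{j=1}^{\dim X}(|\mu_{j,X}(v)|+3).
\end{aligned}
\end{equation}
All three are multiplicative over direct sums. For $\re(s)>1$, the Euler product converges absolutely, $\Lambda(s,X)\neq 0$, and $\Lambda(s,\widetilde{X})=\overline{\Lambda(\overline{s},X)}$.

\subsection{Symmetric powers and Rankin--Selberg $L$-functions}

A system is \emph{cuspidal} if it consists of the local Langlands parameters of a member of some $\fF_n$. We then use one symbol for both. The function $C$ agrees on cuspidal systems with the analytic conductor in \cite{Thorner}. Every $\chi\in\fF_1$ is a cuspidal system.

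\begin{theorem}[{Blasius \cite[Theorem 1]{Blasius}; Newton--Thorne \cite[Theorem A]{NT}}]
\label{thm:NT}
The local parameters of any $\pi\in\RA_F$ are unitary, and the system $\Sym^j(\pi)$ is cuspidal for every $j\geq 0$.
\end{theorem}

Call a function $G$ \emph{nice} if it is entire of order at most $1$ and $G(s)=\epsilon\,\overline{G(1-\overline{s})}$ for a constant $\epsilon$ of modulus $1$. Products of nice functions are nice, and so is the completed Dedekind zeta function $s(1-s)\Lambda(s,\one)$. The local Langlands correspondence \cite{HT} preserves the local factors of pairs, so Rankin--Selberg theory takes the following form.

\begin{theorem}[\cite{GS,JPSS,MW,Shahidi}]
\label{thm:RS}
If $X$ and $X'$ are cuspidal systems, then $L(s,X\otimes X')$ is the Rankin--Selberg $L$-function $L(s,X\times X')$. The function $\Lambda(s,X\otimes X')$ is nice unless $X'\cong\widetilde{X}\otimes|\cdot|^{it}$ for some $t\in\mathbb{R}$.
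\end{theorem}

We also use two multiplicity one theorems. Write $\Ad(\pi)=\Sym^2(\pi)\otimes\omega_\pi^{-1}$.

\begin{theorem}
\label{thm:mult}
\leavevmode
\begin{enumerate}
\item \textup{(Jacquet--Shalika \cite[Theorem 4.4]{JS})} Two finite direct sums of cuspidal systems that are isomorphic at almost all places have the same summands, up to order.
\item \textup{(Ramakrishnan \cite[Theorem 4.1.2]{Ramakrishnan})} If $\pi,\pi'\in\fF_2$ and $\Ad(\pi)\cong\Ad(\pi')$, then $\pi\sim\pi'$.
\end{enumerate}
\end{theorem}

Finally, identities between representations of $\GL_2(\mathbb{C})$ give identities between systems at all places. Thus the dual of $\Sym^a(\pi)$ is $\Sym^a(\pi)\otimes\omega_\pi^{-a}$, and the Clebsch--Gordan rule reads
\begin{equation}
\label{eqn:CG}
\Sym^a(\pi)\otimes\Sym^{a'}(\pi)\cong\bigoplus_{r=0}^{\min\{a,a'\}}\Sym^{a+a'-2r}(\pi)\otimes\omega_\pi^r.
\end{equation}

\subsection{Analytic conductors}

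Keep the notation of Theorem \ref{thm:main}, and put $\tau=\pi\oplus\pi'\oplus\chi$. Then $Q=M^dC(\tau)\geq 3^{5d}$. A system $X$ has \emph{length at most $h$} if, for every $v$, each irreducible constituent of $X_v$ occurs in a tensor product of at most $h$ factors equal to $\tau_v$ or $\widetilde{\tau}_v$. For example, $\Sym^a(\pi)$ has length at most $a$, and $\omega_\pi\subset\pi\otimes\pi$ has length at most $2$.

\begin{lemma}
\label{lem:conductor}
If $X$ has length at most $6M$, then $C(X)\leq Q^{2\dim X}$.
\end{lemma}

\begin{proof}
Let $v\nmid\infty$. A subgroup of $W_v$ that acts trivially on $\tau_v$ acts trivially on $X_v$. Hence each of the integers $e(X_v)$ and $\codim X_v^{I_v^u}$ vanishes when its analogue for $\tau$ does. These integers are at most $\dim X$, so $f(X_v)\leq f(\tau_v)\dim X$ by \eqref{eqn:artin}.

Let $v\mid\infty$. Each exponent of $X_v$ is a signed sum of at most $6M$ exponents of $\tau_v$. By \eqref{eqn:infinite},
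\[
|\mu_{j,X}(v)|+3\leq 6M\max_i|\mu_{i,\tau}(v)|+4\leq 6M\prod_i(|\mu_{i,\tau}(v)|+3).
\]
Multiplying over all places gives $C(X)\leq((6M)^dC(\tau))^{\dim X}\leq Q^{2\dim X}$.
\end{proof}

\begin{remark}
The exponent in $M^d$ is needed here. At a real place, the exponents of $\Sym^m(\pi)$ have real parts $(m-2j)\kappa/2$ for $0\leq j\leq m$, where $\kappa\geq 1$. At least half of these have absolute value at least $m/4$, so
\[
\log C(\Sym^m(\pi))\geq\tfrac{1}{2}dm\log(m/4).
\]
For squarefree conductor, \cite[Lemma 3.6]{Thorner} states that $\log C(\Sym^m(\pi))\ll m\log(mC(\pi))$. Letting $m\to\infty$ shows that the implied constant there must be at least $d/2$.
\end{remark}

\section{Preliminaries for the proof of Theorem \ref{thm:main}}
\label{sec:prelim}

\subsection{Earlier work}
\label{subsec:earlier}

If $-D'/D$ has non-negative Dirichlet coefficients, then an $L$-function $D$ has no more real zeros near $s=1$ than the order of its pole there. Goldfeld, Hoffstein, and Lieman \cite[Appendix]{HL} used this principle to eliminate exceptional zeros. Hoffstein and Ramakrishnan \cite{HR} obtained three poles against four zeros from $L(s,\Pi\times\widetilde{\Pi})$, where $\Pi$ is an isobaric sum of three cuspidal representations.

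Thorner \cite{Thorner} saw that $D$ need not come from an automorphic $\Pi$, provided that it factors into Rankin--Selberg $L$-functions. We rely on this insight. He defines $D$ as a product of powers of $2n+10$ such functions and shows by calculation that its unramified coefficients are squares. In our notation, they are the squared absolute values of the traces of $\widetilde{A}\oplus B\oplus(\Ad(\pi)\otimes B)$. Thorner and Zhao \cite{TZ} construct further series of this kind for low symmetric powers over arbitrary number fields.

Our other two devices are also familiar. Adjoint lifts are a standard way to detect twist-equivalence; see \cite{Ramakrishnan} and \cite[Section 3]{TZ}. For abelian varieties, the ramification filtration is used in \cite{Amri,BFK} to bound logarithms of conductors linearly in the dimension.

\subsection{The auxiliary series}

For the rest of this section, assume that
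\begin{equation}
\label{eqn:hyp}
m\geq 1,\qquad\text{and either $n=0$ or $\pi\not\sim\pi'$.}
\end{equation}
Recall that $A=\Sym^m(\pi)$ and $B=\Sym^n(\pi')\otimes\chi$, and put $\rho=A\otimes B$. Let $k=1$, except that $k=2$ when $(m,n)=(2,0)$. Define
\begin{equation}
\label{eqn:V}
\begin{gathered}
V_0=\Sym^k(\pi)\otimes\widetilde{B},\qquad V_1=\Sym^{m+k}(\pi),\qquad V_2=\Sym^{m-k}(\pi)\otimes\omega_\pi^k,\\
V=V_0\oplus V_1\oplus V_2,\qquad R=V\otimes\widetilde{V}.
\end{gathered}
\end{equation}
When $k=1$, we simply have $V\cong\pi\otimes(A\oplus\widetilde{B})$. Our auxiliary series is $L(s,R)$.

The system $V$ has dimension $2(m+1)+(k+1)(n+1)\leq 8M$ and length at most $\max\{m+k,\,k+n+1\}\leq 3M$. Lemma \ref{lem:conductor} therefore applies to $R$, and
\begin{equation}
\label{eqn:size}
\dim R\leq 64M^2,\qquad \log C(R)\leq 128M^2\log Q.
\end{equation}

\subsubsection{Non-negativity of the coefficients}

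\begin{lemma}
\label{lem:positive}
If $\sigma>1$, then $\re\,\frac{L'}{L}(\sigma,R)\leq 64M^2\log Q$.
\end{lemma}

\begin{proof}
We have
\[
-\frac{L'}{L}(\sigma,R)=\sum_{v\nmid\infty}\sum_{\ell\geq 1}\Big(\sum_j\alpha_{j,R}(v)^\ell\Big)\frac{\log q_v}{q_v^{\ell\sigma}}.
\]
If $\tau_v$ is unramified, then the sum over $j$ is $|\mathrm{tr}\,V_v(\mathrm{Frob}_v^\ell)|^2\geq 0$. By \eqref{eqn:finite}, any other $v$ contributes at most $(\dim R)\log q_v$ in absolute value. The sum of $\log q_v$ over those $v$ is at most $\log N_\tau\leq\log Q$.
\end{proof}

\subsubsection{The order of the pole}

A \emph{block of type $(a,b)$} is a system given in the form $\Sym^a(\pi)\otimes\Sym^b(\pi')\otimes\xi$ with $\xi\in\fF_1$.

\begin{lemma}
\label{lem:entire}
Let $X$ be a block of type $(a,b)\neq(0,0)$. If $b=0$ or $\pi\not\sim\pi'$, then $\Lambda(s,X)$ is nice.
\end{lemma}

\begin{proof}
Suppose that $\Lambda(s,X)$ is not nice. By Theorems \ref{thm:NT} and \ref{thm:RS}, $\Sym^b(\pi')$ is a twist of $\Sym^a(\pi)$, and so $a=b\geq 1$. Tensoring each of the two with its dual removes the twist. By \eqref{eqn:CG},
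\[
\bigoplus_{j=0}^a\Sym^{2j}(\pi)\otimes\omega_\pi^{-j}\cong\bigoplus_{j=0}^a\Sym^{2j}(\pi')\otimes\omega_{\pi'}^{-j}.
\]
All summands are cuspidal, and the only ones of dimension $3$ are $\Ad(\pi)$ and $\Ad(\pi')$. Theorem \ref{thm:mult} gives $\Ad(\pi)\cong\Ad(\pi')$ and then $\pi\sim\pi'$. Since $b\geq 1$, this contradicts the hypothesis.
\end{proof}

\begin{lemma}
\label{lem:count}
The function $G(s)=(s(1-s))^3\Lambda(s,R)$ is nice. It is the product of $\Lambda(s,\rho)^2\Lambda(s,\widetilde{\rho})^2$ and an entire function.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be blocks of types $(a,b)$ and $(a',b')$. By \eqref{eqn:CG}, $X\otimes\widetilde{X}'$ is a sum of blocks, one of each type
\[
(a+a'-2r,\ b+b'-2r'),\qquad 0\leq r\leq\min\{a,a'\},\quad 0\leq r'\leq\min\{b,b'\}.
\]
The type $(0,0)$ occurs exactly when $(a,b)=(a',b')$. If $X=X'$, then that block is $\one$.

The blocks $V_0,V_1,V_2$ have types $(k,n)$, $(m+k,0)$, $(m-k,0)$, and these are distinct by the choice of $k$. Hence $R$ is the sum of three copies of $\one$ and of blocks of types $(a,b)\neq(0,0)$, all with $b=0$ if $n=0$. By \eqref{eqn:hyp}, Lemma \ref{lem:entire} applies to each of the latter.

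Finally, $\rho$ is one of the blocks in each of
\begin{align*}
V_1\otimes\widetilde{V}_0&\cong\Sym^{m+k}(\pi)\otimes\Sym^k(\pi)\otimes\omega_\pi^{-k}\otimes B,\\
V_2\otimes\widetilde{V}_0&\cong\Sym^{m-k}(\pi)\otimes\Sym^k(\pi)\otimes B,
\end{align*}
as we see by taking $r=k$ and $r=0$, respectively, in \eqref{eqn:CG}. Dually, $\widetilde{\rho}$ is a block in each of $V_0\otimes\widetilde{V}_1$ and $V_0\otimes\widetilde{V}_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

If $m<n$, then interchanging $(\pi,m)$ with $(\pi',n)$ changes neither $\mathcal{L}(s)$ nor $Q$. We may therefore assume that $m\geq n$, so that $m\geq 1$.

\subsection{Case 1: $\pi\not\sim\pi'$ or $n=0$}

Here \eqref{eqn:hyp} holds and $\mathcal{L}(s)=L(s,\rho)$, which does not vanish for $\re(s)>1$. Suppose that $L(\beta,\rho)=0$ with $0<\beta\leq 1$. The gamma factors \eqref{eqn:infinite} are finite at $\beta$, so $\Lambda(\beta,\rho)$ and its conjugate $\Lambda(\beta,\widetilde{\rho})$ vanish. By Lemma \ref{lem:count}, $G$ has a zero of order at least $4$ at $\beta$.

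Since $G$ is nice and has no zero with $\re(s)>1$, its zeros $z$ satisfy $0\leq\re(z)\leq 1$. Hadamard's factorization theorem shows that
\[
\re\,\frac{G'}{G}(s)-\sum_z\re\,\frac{1}{s-z}
\]
is constant. The constant is zero, because the expression changes sign under $s\mapsto 1-\overline{s}$. At $s=\sigma\in(1,2]$, every term in the sum is positive. Keeping only $z=\beta$, we obtain
\[
\frac{4}{\sigma-\beta}\leq\frac{3}{\sigma-1}+\frac{3}{\sigma}+\frac{\log(D_F^{\dim R}N_R)}{2}+\sum_{v\mid\infty}\sum_j\re\,\frac{\Gamma_{\mathbb{R}}'}{\Gamma_{\mathbb{R}}}(\sigma+\mu_{j,R}(v))+\re\,\frac{L'}{L}(\sigma,R).
\]
As $\re(\mu_{j,R}(v))\geq 0$, Stirling's formula bounds each gamma term by $O(\log(|\mu_{j,R}(v)|+3))$. The three middle terms on the right are thus $O(\log C(R))$. By \eqref{eqn:size} and Lemma \ref{lem:positive}, there is an absolute, effectively computable $c_2\geq 1$ such that
\[
\frac{4}{\sigma-\beta}\leq\frac{3}{\sigma-1}+H,\qquad H=c_2M^2\log Q.
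\]
The choice $\sigma=1+1/(2H)$ gives $\sigma-\beta\geq 4/(7H)$, that is, $1-\beta\geq 1/(14H)$. Hence
\begin{equation}
\label{eqn:case1}
L(\sigma,\rho)\neq 0,\qquad \sigma\geq 1-\frac{1}{15c_2M^2\log Q}.
\end{equation}

\subsection{Case 2: $\pi\sim\pi'$ and $n\geq 1$}

Write $\pi'=\pi\otimes\psi$ and $\xi_r=\chi\psi^n\omega_\pi^r$. By \eqref{eqn:CG},
\[
\mathcal{L}(s)=\prod_{\substack{0\leq r\leq n\\ m+n-2r\geq 1}}L(s,\Sym^{m+n-2r}(\pi)\otimes\xi_r).
\]
Indeed, $m+n-2r$ vanishes only when $r=m=n$, and this is the factor removed in the definition of $\mathcal{L}(s)$.

Since $\psi\subset\widetilde{\pi}\otimes\pi'$, the character $\xi_r$ has length at most $1+2n+2r\leq 5M$. Lemma \ref{lem:conductor} gives $C(\xi_r)\leq Q^2$. We apply \eqref{eqn:case1} to each factor, with $(m+n-2r,0,\xi_r)$ in place of $(m,n,\chi)$. This replaces $M$ by at most $2M$, and $Q$ by at most $2^dQ^3\leq Q^4$. Theorem \ref{thm:main} now follows in both cases, with $c_1=1/(240c_2)$. \qed

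\begin{thebibliography}{99}

\bibitem{Amri}
M.~A. Amri, \emph{Effective Chebotarev--Sato--Tate distribution for abelian varieties with applications}, arXiv:2610.36464.

\bibitem{Blasius}
D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in Noncommutative geometry and number theory, Aspects Math. E37, Vieweg, 2006, 35--56.

\bibitem{BFK}
A.~Bucur, F.~Fit\'e, and K.~S. Kedlaya, \emph{Effective Sato--Tate conjecture for abelian varieties and applications}, arXiv:2002.08807.

\bibitem{GS}
S.~Gelbart and F.~Shahidi, \emph{Boundedness of automorphic $L$-functions in vertical strips}, J. Amer. Math. Soc. \textbf{14} (2001), 79--107.

\bibitem{HT}
M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. 151, Princeton Univ. Press, 2001.

\bibitem{HL}
J.~Hoffstein and P.~Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, with an appendix by D.~Goldfeld, J.~Hoffstein, and D.~Lieman, Ann. of Math. (2) \textbf{140} (1994), 161--181.

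\bibitem{HR}
J.~Hoffstein and D.~Ramakrishnan, \emph{Siegel zeros and cusp forms}, Internat. Math. Res. Notices (1995), no.~6, 279--308.

\bibitem{JPSS}
H.~Jacquet, I.~I. Piatetski-Shapiro, and J.~A. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem{JS}
H.~Jacquet and J.~A. Shalika, \emph{On Euler products and the classification of automorphic forms. II}, Amer. J. Math. \textbf{103} (1981), 777--815.

\bibitem{MW}
C.~M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\mathrm{GL}(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 605--674.

\bibitem{NT}
J.~Newton and J.~A. Thorne, \emph{Symmetric power functoriality for Hilbert modular forms}, arXiv:2212.03595.

\bibitem{Ramakrishnan}
D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. (2) \textbf{152} (2000), 45--111.

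\bibitem{Shahidi}
F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem{Tate}
J.~Tate, \emph{Number theoretic background}, in Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem{Thorner}
J.~Thorner, \emph{Exceptional zeros of Rankin--Selberg $L$-functions and joint Sato--Tate distributions}, arXiv:2404.06482.

\bibitem{TZ}
J.~Thorner and S.~Zhao, \emph{Landau--Siegel zeros of Rankin--Selberg $L$-functions}, arXiv:2601.04189.

\bibitem{Ulmer}
D.~Ulmer, \emph{Conductors of $\ell$-adic representations}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2291--2299.

\end{thebibliography}

\end{document}
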